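\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathrm G}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\co}{\mathbin{\lrcorner}}
\renewcommand{\d}{\mathrm d}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gr}{\mathfrak r}
\newcommand{\gz}{\mathfrak z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[A short proof of the criteria for purely coclosed $\G_2$-structures]{A short proof of the criteria for purely coclosed $\G_2$-structures on 2-step nilpotent Lie groups}
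\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Barco, Moroianu and Raffero characterized the left-invariant metrics on 7-dimensional 2-step nilpotent Lie groups that come from left-invariant (purely) coclosed $\G_2$-structures. We give a short proof of their criteria. It uses one endomorphism of the Lie algebra, which is symmetric exactly when the structure is coclosed and whose trace is a multiple of the scalar torsion. The same argument gives all values of the scalar torsion of the coclosed structures with a given metric. We then recover the classification of the 2-step nilpotent Lie algebras with purely coclosed structures, without examining the isomorphism classes one at a time.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a 7-manifold is a 3-form $\f$ modelled at every point on the form $\f(u,v,w)=\langle u\times v,w\rangle$ of the imaginary octonions. It determines a Riemannian metric, an orientation and hence a Hodge operator $*$. One calls $\f$ \emph{coclosed} if $\d{*\f}=0$, and \emph{purely coclosed} if
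\[
\d{*\f}=0,\qquad \d\f\W\f=0 .
\]
The second equation says that the scalar torsion $\tau_0=\frac17{*(\d\f\W\f)}$ vanishes \cite{Bry,FeGr}.

Nilpotent Lie groups are a standard source of examples, because for left-invariant structures these equations become algebraic. Bagaglini, Fern\'andez and Fino \cite{BFF} found the 2-step nilpotent Lie algebras with coclosed $\G_2$-structures. Del Barco, Moroianu and Raffero \cite{DMR} determined which metrics arise, in both the coclosed and the purely coclosed case. Their results have been used in the study of instantons \cite{CBM} and of the heterotic $\G_2$-system \cite{MRV}, and their classification of Lie algebras has been extended to higher nilpotency step \cite{BGM,BaPe}.

\smallskip

This paper gives a simpler proof of the three theorems stated in the introduction of \cite{DMR}. In them, $\gn$ is a real 7-dimensional 2-step nilpotent Lie algebra and $\gn'$ is its derived algebra, which has dimension 1, 2 or 3.

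\begin{theorem}[{\cite[Thm.~1.1]{DMR}}]\label{thm:cc}
An indecomposable $\gn$ with $\dim\gn'=2$ has no coclosed $\G_2$-structure. On any other $\gn$, each metric comes from a coclosed $\G_2$-structure.
\end{theorem}

To state the main theorem, fix a metric $g$ on $\gn$ and use it to identify vectors with covectors. Let $\gr=(\gn')^\perp$. For $z\in\gn'$, define $j(z)\in\mathfrak{so}(\gr)$ by $g(j(z)x,y)=g(z,[x,y])$. We write $\alpha^+$ for the self-dual part of a 2-form $\alpha$ on an oriented Euclidean 4-space.

\begin{theorem}[{\cite[Thm.~1.3]{DMR}}]\label{thm:main}
The metric $g$ comes from a purely coclosed $\G_2$-structure on $\gn$ precisely in the following situations.
\begin{enumerate}[$($i$)$]
\item $\dim\gn'=1$, and $\tr^2(j(z)^2)=4\tr(j(z)^4)$ for all $z\in\gn'$.
\item $\dim\gn'=2$, and $\gr$ contains an oriented $4$-dimensional subspace $\gq$ with $\d\gn'\subset\Lambda^2\gq$ such that $\d z_1^+$ and $\d z_2^+$ are orthogonal and of equal length for each orthonormal basis $z_1,z_2$ of $\gn'$.
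\item $\dim\gn'=3$, and $\gr$ can be oriented so that the matrix $S=\big(g(\d z_k^+,\d z_l^+)\big)$ satisfies $\tr^2(S)=2\tr(S^2)$ for each orthonormal basis $z_1,z_2,z_3$ of $\gn'$.
\end{enumerate}
\end{theorem}

In the last statement, $\gh_{2k+1}$ is the Heisenberg algebra of dimension $2k+1$. The symbols $\gn_{7,2,A}$ and $\gn_{7,2,B}$ denote the only two indecomposable $\gn$ with $\dim\gn'=2$ (see \cite{Gon} or \cite[App.~A]{DMR}).

\begin{theorem}[{\cite[Thm.~1.4]{DMR}}]\label{thm:class}
Up to isomorphism, the Lie algebras $\gn$ with no purely coclosed $\G_2$-structure are exactly $\gh_3\oplus\R^4$, $\gn_{7,2,A}$ and $\gn_{7,2,B}$.
\end{theorem}

The proof in \cite{DMR}, which is the only one we know of for Theorem \ref{thm:main}, expands $\d{*\f}$ and $\d\f\W\f$ in coordinates for each value of $\dim\gn'$. Its longest step concerns structures that do not calibrate a 3-dimensional $\gn'$. Such a structure is replaced by one that does, and a further expansion shows that both equations survive \cite[Lemma 4.9]{DMR}. The existence part of Theorem \ref{thm:class} is then checked on each algebra of Gong's list \cite{Gon}.

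We work instead with the endomorphism $B$ of $\gn$ obtained by composing $\d:\gn\to\Lambda^2\gn$ with the cross product $\Lambda^2\gn\to\gn$. The structure $\f$ is coclosed if and only if $B$ is symmetric, and $\tau_0=\frac27\tr B$. When $\dim\gn'\geq2$, a symmetric $B$ is a square root of $2S$, where $S$ is the Gram matrix of the self-dual parts, \emph{whether or not $\f$ calibrates anything}. Conversely, every symmetric square root occurs. So no replacement of $\f$ is needed, and the cases $\dim\gn'=2,3$ are proved together. The outcome is more precise than Theorems \ref{thm:cc} and \ref{thm:main}: the possible values of $\tau_0$ are the numbers $\frac27(a_1+a_2+a_3)$, for certain triples $(a_1,a_2,a_3)$ read off from the metric. Theorem \ref{thm:class} follows by general position, and Gong's list serves only to name two of the exceptions.

\smallskip

Several ingredients have earlier sources. The endomorphism $B$ is modelled on Milnor's operator, which relates the bracket to the cross product in dimension three \cite[Sect.~4]{Mil}. In the calibrated case its matrix on $\gn'$ is the one in \cite[Lemma 4.8]{DMR}. The following also come from \cite{DMR}: the normal form used when $\dim\gn'=1$, the factorization \eqref{eq:heron}, the idea of varying an orthonormal frame of $\gn'$, and the two facts behind Lemma \ref{lem:key}. These facts are that coclosedness produces an extra central vector when $\dim\gn'=2$, and a common factor of the exact 2-forms when a 3-dimensional $\gn'$ is not calibrated \cite[Props.~4.4 and 4.14]{DMR}. Both are reproved below. A 3-dimensional subspace containing $\gn'$ is used to treat $\dim\gn'=2,3$ together in \cite{CBM,MRV}, for structures that calibrate it.

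\smallskip

Sect.~\ref{sec:prel} fixes conventions and introduces $B$, and Sect.~\ref{sec:triples} defines the triples of a metric. Theorems \ref{thm:cc} and \ref{thm:main} are proved in Sect.~\ref{sec:proof}, and Theorem \ref{thm:class} in Sect.~\ref{sec:class}.

\section{Preliminaries on $\G_2$-structures}\label{sec:prel}

\subsection{Basic definitions}
Let $(V,g)$ be a Euclidean space of dimension 7. We identify $V$ with $V^*$, write $e_{ij}=e_i\W e_j$ and so on, and give $\Lambda^kV$ the metric for which these monomials are orthonormal when the $e_i$ are. Every orthonormal basis $e_1,\dots,e_7$ \emph{induces} a 3-form
\begin{equation}\label{eq:phi}
\f=\omega\W e_7+\re(\theta_1\W\theta_2\W\theta_3)=\sigma_1\W e_5+\sigma_2\W e_6+\sigma_3\W e_7+e_{567},
\end{equation}
where $\omega=e_{12}+e_{34}+e_{56}$, $\theta_k=e_{2k-1}+i\,e_{2k}$ and
\[
\sigma_1=e_{13}-e_{24},\qquad \sigma_2=-e_{14}-e_{23},\qquad \sigma_3=e_{12}+e_{34}.
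\]
The forms obtained in this way are the $\G_2$-structures with metric $g$. The basis is called \emph{adapted} to $\f$, and the volume form of $\f$ is $\vol=e_{1\cdots7}$. We need one classical fact: the stabilizer $\G_2$ of $\f$ is transitive on orthonormal pairs of vectors (see e.g.\ \cite{HaLa}). Thus every orthonormal pair is the pair $(e_5,e_6)$ of some adapted basis, and every unit vector is the vector $e_7$ of some adapted basis.

Define $p:\Lambda^2V\to V$ by
\[
g(p(\alpha),v)=g(\alpha,v\co\f),
\]
so that $p(u\W v)=\f(u,v,\cdot)$ is the cross product of $u$ and $v$. From \eqref{eq:phi} we read off $\omega\W\f=\omega^2\W e_7=2{*\omega}$ and $p(e_{12})=p(e_{34})=p(e_{56})=e_7$. Since $\omega=e_7\co\f$, transitivity gives
\begin{align}
(v\co\f)\W\f&=2\,{*(v\co\f)}&&\text{for all }v\in V,\label{eq:seven}\\
|p(\alpha)|&=|\alpha|&&\text{for all decomposable }\alpha\in\Lambda^2V.\label{eq:dec}
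\end{align}

Let $Q=\langle e_1,\dots,e_4\rangle$, oriented by $e_{1234}$. The forms $\sigma_k/\sqrt2$ are an orthonormal basis of $\Lambda^2_+Q$, and the second expression in \eqref{eq:phi} shows that
\begin{equation}\label{eq:Q}
p(\alpha)=\sum_{k=1}^3g(\alpha,\sigma_k)\,e_{4+k},\qquad |p(\alpha)|^2=2|\alpha^+|^2\qquad\text{for all }\alpha\in\Lambda^2Q.
\end{equation}

\subsection{(Purely) coclosed $\G_2$-structures on unimodular Lie algebras}
Suppose now that $V$ is a Lie algebra. Its Chevalley--Eilenberg differential is given on $V$ by $\d z(x,y)=-g(z,[x,y])$. To a $\G_2$-structure $\f$ we attach the endomorphism
\[
B\coloneqq p\circ\d:V\to V .
\]
Recall that $\d$ vanishes on 6-forms when $V$ is unimodular, and in particular when $V$ is nilpotent.

\begin{lemma}\label{lem:B}
On a unimodular Lie algebra, $\f$ is coclosed if and only if $B$ is symmetric. Moreover, $\d\f\W\f=2\tr(B)\vol$.
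\end{lemma}

\begin{proof}
For $u,v\in V$ we have $v\W\d u\W{*\f}=g(\d u,v\co\f)\vol=g(Bu,v)\vol$. Hence
\[
0=\d(u\W v\W{*\f})=\big(g(Bu,v)-g(Bv,u)\big)\vol+u\W v\W\d{*\f},
\]
which proves the first claim. Next, $\d=\sum_i\d e_i\W(e_i\co\,\cdot\,)$, because both sides are antiderivations and they agree on $V$. By \eqref{eq:seven},
\[
\d\f\W\f=2\sum_i\d e_i\W{*(e_i\co\f)}=2\sum_i g(Be_i,e_i)\vol.\qedhere
\]
\end{proof}

\section{The triples of a 2-step nilpotent metric Lie algebra}\label{sec:triples}

From now on $\gn$ is a 7-dimensional 2-step nilpotent Lie algebra with center $\gz$, so that $0\neq\gn'\subset\gz$. Given a metric $g$, the differential $\d:\gn\to\Lambda^2\gn$ has kernel $\gr=(\gn')^\perp$ and takes values in $\Lambda^2\gr$. For $z\in\gn'$, the 2-form $\d z$ corresponds to $-j(z)$. The injectivity of $\d:\gn'\to\Lambda^2\gr$ forces $\dim\gn'\leq3$.

For any $\G_2$-structure with metric $g$, the endomorphism $B$ vanishes on $\gr$. By Lemma \ref{lem:B},
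\begin{equation}\label{eq:image}
\f\text{ coclosed}\quad\Longrightarrow\quad p(\d z)=Bz\in\gr^\perp=\gn'\quad\text{for all }z\in\gn.
\end{equation}

Assume that $\dim\gn'\geq2$. We call an oriented 4-dimensional subspace $\gq\subset\gr$ \emph{admissible} if $\d\gn\subset\Lambda^2\gq$. Equivalently, the 3-dimensional space $\gc=\gq^\perp$ satisfies $\gn'\subset\gc\subset\gz$. Each admissible $\gq$ defines a positive semi-definite symmetric endomorphism $S$ of $\gc$ by
\[
g(Sz,w)=g(\d z^+,\d w^+).
\]
If $\dim\gn'=3$, the admissible subspaces are $\gr$ with its two orientations.

\begin{lemma}\label{lem:adm}
If $\dim\gn'=2$, an admissible subspace exists if and only if $\gn$ is decomposable.
\end{lemma}

\begin{proof}
An admissible subspace exists exactly when $\gz\neq\gn'$. A central vector outside $\gn'$ spans a direct summand of $\gn$. Conversely, suppose that $\gz=\gn'$ and that $\gn$ is a direct sum of two non-zero ideals. The center of each ideal is non-zero and equals its derived algebra, so it has dimension one. Both ideals are then Heisenberg algebras, and their odd dimensions cannot add up to 7.
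\end{proof}

We say that $(a_1,a_2,a_3)\in\R^3$ is a \emph{triple} of $(\gn,g)$ in either of the following situations:
\begin{enumerate}[$\bullet$]
\item $\dim\gn'=1$, and $-j(z)^2$ has eigenvalues $a_1^2,a_1^2,a_2^2,a_2^2,a_3^2,a_3^2$, where $z$ is a unit vector of $\gn'$;
\item $\dim\gn'\geq2$, and $2S$ has eigenvalues $a_1^2,a_2^2,a_3^2$ for some admissible $\gq$.
\end{enumerate}
Changing the signs of entries of a triple gives another triple.

\section{Which metrics come from (purely) coclosed $\G_2$-structures?}\label{sec:proof}

Theorems \ref{thm:cc} and \ref{thm:main} both follow from the next statement, which we prove in two cases.

\begin{proposition}\label{prop:trace}
Let $t\in\R$. There is a coclosed $\G_2$-structure on $\gn$ with metric $g$ and $\tr B=t$ if and only if $t=a_1+a_2+a_3$ for some triple of $(\gn,g)$.
\end{proposition}

\subsection{Case 1: $\dim\gn'=1$}
Fix a unit vector $z\in\gn'$.

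\begin{proof}[Proof of Proposition \ref{prop:trace} in Case 1]
Let $\f$ be coclosed with metric $g$, and take an adapted basis with $e_7=z$. By \eqref{eq:image}, the form $\d z\in\Lambda^2\gr$ is orthogonal to $e_k\co\re(\theta_1\W\theta_2\W\theta_3)$ for $k=1,\dots,6$. Up to sign, these six forms are the real and imaginary parts of $\theta_2\W\theta_3$, $\theta_3\W\theta_1$ and $\theta_1\W\theta_2$. So $\d z$ has type $(1,1)$ for the complex structure on $\gr$ given by $Je_{2k-1}=e_{2k}$. By the spectral theorem, there is a unitary basis $u_1,u_2,u_3$ of $(\gr,J)$ in which
\[
\d z=\sum_k a_k\,u_k\W Ju_k,\qquad \omega=\sum_k u_k\W Ju_k .
\]
Then $(a_1,a_2,a_3)$ is a triple, and $\tr B=g(Bz,z)=g(\d z,\omega)=a_1+a_2+a_3$.

Conversely, given a triple, the normal form of a 2-form provides an orthonormal basis of $\gr$ with $\d z=a_1e_{12}+a_2e_{34}+a_3e_{56}$; the signs are adjusted by reversing $e_1$, $e_3$ or $e_5$. Put $e_7=z$. For the induced $\G_2$-structure, $B$ vanishes on $\gr$ and $Bz=(a_1+a_2+a_3)z$. So $B$ is symmetric with the required trace, and Lemma \ref{lem:B} applies.
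\end{proof}

\subsection{Case 2: $\dim\gn'\geq2$}
The key step is a lemma of linear algebra.

\begin{lemma}\label{lem:key}
Let $\f$ be a $\G_2$-structure on $V$, and let $V=\gr\oplus\gm$ be an orthogonal decomposition with $\dim\gm\in\{2,3\}$. There is an oriented $4$-dimensional subspace $\gq\subset\gr$ such that every $\alpha\in\Lambda^2\gr$ with $p(\alpha)\in\gm$ satisfies
\[
\alpha\in\Lambda^2\gq\qquad\text{and}\qquad |p(\alpha)|^2=2|\alpha^+|^2.
\]
\end{lemma}

\begin{proof}
Take an adapted basis with $e_5,e_6\in\gm$. Then $\gr$ is either the space $U=Q\oplus\langle e_7\rangle$ or a hyperplane in it, and $\f|_U=\sigma_3\W e_7$. The hypothesis on $\alpha$ means that
\begin{equation}\label{eq:hyp}
g\big(\alpha,v\co(\f|_\gr)\big)=0\qquad\text{for all }v\in\gr.
\end{equation}

If $\gr=Q$, take $\gq=Q$ and use \eqref{eq:Q}.

If $\gr=U$, write $\alpha=\beta+u\W e_7$ with $\beta\in\Lambda^2Q$ and $u\in Q$. For $v\in Q$, equation \eqref{eq:hyp} reads $\sigma_3(v,u)=0$. Since $\sigma_3$ is non-degenerate on $Q$, we get $u=0$. Again take $\gq=Q$ and use \eqref{eq:Q}.

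Otherwise $\gr$ is a hyperplane of $U$ different from $Q$, and we take $\gq=\gr$ with either orientation. The non-degenerate form $\sigma_3$ cannot vanish on the 3-dimensional space $\gr\cap Q$, and $\gr$ contains a vector with non-zero $e_7$-component. Hence $\f|_\gr\neq0$. As $\dim\gr=4$, we can write $\f|_\gr=\lambda\,u_{123}$ with $\lambda\neq0$, for some orthonormal basis $u_1,\dots,u_4$ of $\gr$. By \eqref{eq:hyp}, $\alpha$ is orthogonal to $u_{23}$, $u_{13}$ and $u_{12}$, so $\alpha=x\W u_4$ for some $x\in\gr$. Now $|p(\alpha)|^2=|\alpha|^2$ by \eqref{eq:dec}, and $|\alpha|^2=2|\alpha^+|^2$ because $\alpha\W\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace} in Case 2]
Let $\f$ be coclosed with metric $g$. By \eqref{eq:image}, Lemma \ref{lem:key} with $\gm=\gn'$ applies to all the forms $\d z$. It gives an admissible subspace $\gq$ such that
\[
|Bz|^2=2|\d z^+|^2=2g(Sz,z)\qquad\text{for all }z\in\gc=\gq^\perp.
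\]
The symmetric endomorphism $B$ vanishes on $\gq$ and preserves $\gc$, so $(B|_\gc)^2=2S$. The eigenvalues of $B|_\gc$ therefore form a triple, and their sum is $\tr B$.

Conversely, let $(a_1,a_2,a_3)$ be a triple, associated with an admissible $\gq$. Choose an orthonormal basis $z_1,z_2,z_3$ of $\gc$ with $2Sz_k=a_k^2z_k$. The forms $\sqrt2\,\d z_k^+$ are pairwise orthogonal, of lengths $|a_k|$. So there is a linear isometry $F:\Lambda^2_+\gq\to\gc$ with $\sqrt2\,F(\d z_k^+)=a_kz_k$ for $k=1,2,3$. Complete an oriented orthonormal basis $e_1,\dots,e_4$ of $\gq$ to an orthonormal basis of $\gn$ by setting $e_{4+k}=F(\sigma_k/\sqrt2)$. For the induced $\G_2$-structure, \eqref{eq:Q} becomes $p(\alpha)=\sqrt2\,F(\alpha^+)$ on $\Lambda^2\gq$. Thus $Bz_k=a_kz_k$, while $B$ vanishes on $\gq$. So $B$ is symmetric with trace $a_1+a_2+a_3$, and Lemma \ref{lem:B} applies.
\end{proof}

\subsection{The criteria}

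\begin{proof}[Proof of Theorem \ref{thm:cc}]
By Proposition \ref{prop:trace}, $g$ comes from a coclosed structure if and only if $(\gn,g)$ has a triple. This is always so when $\dim\gn'$ is 1 or 3. When $\dim\gn'=2$, it is so exactly when $\gn$ is decomposable, by Lemma \ref{lem:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:B} and Proposition \ref{prop:trace}, $g$ comes from a purely coclosed structure if and only if some triple has sum zero. Triples are stable under sign changes, and Heron's identity reads
\begin{equation}\label{eq:heron}
\Big(\sum_k a_k^2\Big)^2-2\sum_k a_k^4=(a_1+a_2+a_3)(-a_1+a_2+a_3)(a_1-a_2+a_3)(a_1+a_2-a_3).
\end{equation}
So the condition is that some triple satisfies $\big(\sum a_k^2\big)^2=2\sum a_k^4$.

If $\dim\gn'=1$ and $z\in\gn'$ is a unit vector, then $\tr(j(z)^2)=-2\sum a_k^2$ and $\tr(j(z)^4)=2\sum a_k^4$. This gives (i), whose equation is homogeneous in $z$.

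If $\dim\gn'\geq2$, the condition says that $\tr^2(S)=2\tr(S^2)$ for some admissible $\gq$. For $\dim\gn'=3$ this is (iii). For $\dim\gn'=2$, the endomorphism $S$ vanishes on the line $\gc\cap\gr$ and hence preserves $\gn'$. If $\lambda,\mu$ are its eigenvalues on $\gn'$, then $\tr^2(S)-2\tr(S^2)=-(\lambda-\mu)^2$. This is zero exactly when $S|_{\gn'}$ is a multiple of the identity, which is (ii).
\end{proof}

\section{Classification of the Lie algebras with purely coclosed $\G_2$-structures}\label{sec:class}

The metric now varies, so we distinguish $\gn$ from $\gn^*$. We use a standard fact about an oriented 4-dimensional vector space $\gq$. The wedge product on $\Lambda^2\gq^*$ has signature $(3,3)$, and every 3-dimensional subspace on which it is negative definite is the space $\Lambda^2_-$ of anti-self-dual forms of some inner product on $\gq$ \cite[Sect.~1.1.5]{DoKr}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
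Suppose first that $\dim\gn'=1$. Then $\gn^*$ has a basis $f^1,\dots,f^7$ in which $f^1,\dots,f^6$ are closed and $\d f^7=a_1f^{12}+a_2f^{34}+a_3f^{56}$. The algebra is $\gh_3\oplus\R^4$, $\gh_5\oplus\R^2$ or $\gh_7$ according as one, two or three of the $a_k$ are non-zero. For $\gh_3\oplus\R^4$, every triple of every metric has exactly one non-zero entry, so its sum is not zero. For the other two algebras, rescale and reorder the basis so that $(a_1,a_2,a_3)$ is $(1,-1,0)$ or $(1,1,-2)$, and declare it orthonormal. This metric has a triple with sum zero. Proposition \ref{prop:trace} settles all three algebras.

Suppose now that $\dim\gn'\geq2$. Theorem \ref{thm:cc} excludes $\gn_{7,2,A}$ and $\gn_{7,2,B}$. In all other cases there is a 3-dimensional subspace $\gc$ with $\gn'\subset\gc\subset\gz$, by Lemma \ref{lem:adm} if $\dim\gn'=2$ and trivially otherwise. Choose an oriented complement $\gq$ of $\gc$. Then $W=\d\gc^*$ is a subspace of $\Lambda^2\gq^*$ of dimension $\dim\gn'\leq3$.

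Among the 3-dimensional subspaces of $\Lambda^2\gq^*$, the negative definite ones form a non-empty open set, and those meeting $W$ trivially form a dense set. Hence $\gq$ has an inner product with $W\cap\Lambda^2_-=0$. The map $\zeta\mapsto\d\zeta^+$ on $\gc^*$ then has rank $\dim\gn'$. So $\gc^*$ has a basis whose images are pairwise orthogonal, of lengths $1,1,0$ if $\dim\gn'=2$ and of lengths $1,1,2$ if $\dim\gn'=3$. Extend the inner product of $\gq$ to $\gn$ by making this basis orthonormal and $\gc$ orthogonal to $\gq$. Then $\gq$ is admissible, and $S$ is $\diag(1,1,0)$ or $\diag(1,1,4)$. Thus $\sqrt2\,(1,-1,0)$ or $\sqrt2\,(1,1,-2)$ is a triple, and Proposition \ref{prop:trace} yields a purely coclosed $\G_2$-structure.
\end{proof}

\end{document}
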